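\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\law}{Law}

\begin{document}

\title{ASYMPTOTIC EQUIVALENCE OF HIGH FREQUENCY MARKOV DATA AND DIFFUSIONS: THE EXACT SAMPLING THRESHOLD.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent A Markov chain in $\R^d$ with unknown drift and unknown volatility makes $nk$ steps in the unit time interval and is recorded at every $k$-th step. We give necessary and sufficient conditions for these $n$ observations to be asymptotically equivalent, in Le Cam's sense, to discrete observations of the diffusion limit. For coefficients of smoothness $\alpha>2$ and generic innovations, the chain and the diffusion on the same grid are equivalent if and only if $k/n^{1/(2\alpha+2)}\to\infty$. For comparison, closeness of the two laws in total variation requires $k/n\to\infty$. Above the threshold, Markov data can be converted into diffusion data without knowledge of the innovation law. Below the threshold, a scalar chain with $k\to\infty$ is still equivalent to the diffusion, observed on a different grid. The size of this grid is determined by a Fisher information.

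\vskip .2in
\noindent\textsl{2020 MSC:} primary 62B15, secondary 62M05, 60J60

\noindent\textsl{Short title:} Equivalence of Markov and diffusion experiments.

\section{Introduction.}

This paper is about data that are generated by a Markov chain on a fine time grid, recorded on a coarser grid, and analysed as if they came from a diffusion. Let $n$ be the number of observations and let $k$ be the number of steps between two of them. We determine how large $k$ has to be for the diffusion model to be correct in all statistical decision problems with bounded loss. Both the drift and the volatility are unknown functions of time and state.

Local limit theorems for chains of this type were proved in Konakov and Mammen (2000). With the application to high frequency data in mind, Konakov and Mammen (2006, 2009) derived Edgeworth expansions of the transition densities over short time intervals. Konakov, Mammen and Woerner (2014) used these expansions to prove the result that is closest to ours. For scalar homogeneous chains they showed that the laws of the observed chain and of the observed diffusion merge in total variation if $n/k\to0$. For vanishing third moments their main condition is $n/k^2\to0$. They also showed that $n/k\to0$ cannot be weakened for skewed innovations. For recent work on strong approximations see Konakov, Kucher and Mammen (2026). A similar picture is known for GARCH models. They are not equivalent to their diffusion limits [Wang (2002)], and Brown, Wang and Zhao (2003) obtained equivalence for observations taken below the square root of the basic frequency, which is again the range $n/k\to0$. Euler schemes with known diffusion coefficient were treated by Milstein and Nussbaum (1998) and by Genon-Catalot and Lar\'edo (2014).

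Equivalence of experiments does not require that the laws be close, because the data may be transformed. We show that this changes the answer. The threshold for $k$ is $n^{1/(2\alpha+2)}$ instead of $n$, in every dimension. More generally, for arbitrary $k$, a comparison of Fisher informations decides whether the chain is equivalent to the diffusion observed at $n'\asymp n$ points.

For the proof we cut the data into blocks and couple the scores of the two models within each block. Couplings of scores, combined with a pilot estimator, go back to Nussbaum (1996) and Grama and Nussbaum (2002); see Grama and Neumann (2006) for autoregression. The difficulty here is that the path is also the design. Every change of the increments moves the points at which the unknown volatility is evaluated later on, and on a fixed time interval there is no ergodicity that would forget this change. We therefore couple the block increment together with the score, and we pull the new path towards the old one by a feedback that is too weak to be detected. The lower bound is a comparison of Bayes risks of the kind used by Axelrod, Garg, Han, Sharan and Valiant (2024) to measure the value of additional observations; for that problem see also Mammen (1986).

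Section 2 contains the model and the results. Section 3 collects facts on Hellinger distances. In Section 4 we expand the transition law over one observation interval. Section 5 provides the coupling and the pilot estimator. The theorems are proved in Sections 6 and 7.

\section{Results.}

Let $h=1/(nk)$ and fix $x_0\in\R^d$. We consider the chain and the diffusion
\begin{align*}
X_{j+1,h}&=X_{j,h}+m(jh,X_{j,h})h+\sqrt h\,\Lambda(jh,X_{j,h})\eta_{j+1},&X_{0,h}&=x_0,\\
dY_t&=m(t,Y_t)\,dt+\Lambda(t,Y_t)\,dW_t,&Y_0&=x_0,
\end{align*}
where $\eta_1,\eta_2,\dots$ are independent with density $q$.

For $z=(t,x)$ put $|z|_*=|t|^{1/2}+|x|$. The derivative $\partial_t^jD_x^\nu$ and the monomial $t^jx^\nu$ have weight $2j+|\nu|$. A function on $[0,1]\times\R^d$ belongs to the parabolic H\"older ball $H^\alpha(K)$ if each derivative of weight $w<\alpha$ exists, is bounded by $K$, and differs at $z'$ by at most $K|z'-z|_*^{\alpha-w}$ from its Taylor polynomial of weight less than $\alpha-w$ about $z$. Let $\cL$ be the set of symmetric matrices with spectrum in $[\lambda_*,\lambda^*]$. Our conditions are the following.

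\begin{description}
\item[(A1)] The density $q$ has mean zero, identity covariance matrix and finite moments of all orders.
\item[(A2)] The density $q$ is positive and of class $C^2$. The first and second derivatives of $\log q$ have finite moments of all orders under $q$.
\item[(B)] We have $\alpha>2$, $0<\lambda_*<\lambda^*<K$ and $0\le B\le K$. The parameter set $\Theta$ consists of all $\theta=(m,\Lambda)$ with entries in $H^\alpha(K)$ such that $|m(z)|\le B$ and $\Lambda(z)\in\cL$ for all $z$.
\end{description}

Let $\cE_{n,k}=(P^{q}_{n,k,\theta}:\theta\in\Theta)$ be the experiment in which $(X_{ik,h})_{i\le n}$ is observed. Let $\cE_{n,\infty}=(P_{n,\infty,\theta}:\theta\in\Theta)$ be the one in which $(Y_{i/n})_{i\le n}$ is observed. For experiments $\cE=(P_\theta)$ and $\cE'=(P'_\theta)$ the deficiency and the Le Cam distance are
\[
\delta(\cE,\cE')=\inf_{\cK}\sup_\theta\|\cK P_\theta-P'_\theta\|_{TV},\qquad
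\Delta(\cE,\cE')=\max\{\delta(\cE,\cE'),\delta(\cE',\cE)\},
\]
where $\cK$ runs over Markov kernels.

Let $S$ have a density $f$, and put $\rho=-\nabla\log f$. For a $d\times d$ matrix $A$ define
\[
\tau_A(s)=\rho(s)\cdot As-\tr A,\qquad \cI_f(A)=\Ex\,\tau_A(S)^2,\qquad J_f=\Ex|\rho(S)-S|^2 .
\]
Thus $\cI_f$ is the Fisher information for scale. For standardized $f$, the number $J_f$ is the excess of the information for location over its Gaussian value. We write $\rho_k,\cI_k,J_k$ if $f$ is the density $f_k$ of $k^{-1/2}(\eta_1+\dots+\eta_k)$. For the standard normal density $f_\infty=\phi$ one has $\cI_\infty(A)=\tr(A^TA)+\tr(A^2)$ and $J_\infty=0$. Our main result reads as follows.

\medskip
\textbf{Theorem 1.} \emph{Assume (A1), (A2) and (B). Let $k=k(n)\ge1$ be arbitrary, and let $n'=n'(n)$ be such that $n'/n$ is bounded away from $0$ and $\infty$. Put}
\begin{equation}\label{theta}
\vartheta_n=\sup\Big\{\Big|\cI_k(\Lambda_0^{-1}E)-\frac{n'}{n}\,\cI_\infty(\Lambda_0^{-1}E)\Big|:\ \Lambda_0\in\cL,\ E=E^T,\ |E|=1\Big\}.
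\end{equation}
\emph{Then $\Delta(\cE_{n,k},\cE_{n',\infty})\to0$ if and only if}
\[
n^{1/(2\alpha+2)}\,\vartheta_n\to0\qquad\text{\emph{and}}\qquad BJ_k\to0 .
\]

With the third and fourth cumulants $\chi_{abc}$ and $\chi_{abce}$ of $q$ we define
\[
c(q)=\frac32\sum_{a,b,c}\chi_{abc}^2+\sum_a\Big(\sum_b\chi_{abb}\Big)^2-\sum_{a,b}\chi_{aabb}.
\]
For $d=1$ this is $\frac52\chi_3^2-\chi_4$.

\medskip
\textbf{Theorem 2.} \emph{Assume (A1), (A2) and (B).}

\emph{(i) We have $\Delta(\cE_{n,k},\cE_{n,\infty})\to0$ if}
\begin{equation}\label{thr}
k/n^{1/(2\alpha+2)}\to\infty .
\end{equation}
\emph{If $B>0$ and $c(q)\ne0$, then (\ref{thr}) is also necessary.}

\emph{(ii) Let $d=1$ and $n'=\lfloor n\,\cI_k(1)/2\rfloor$. Then $\Delta(\cE_{n,k},\cE_{n',\infty})\to0$ whenever $k\to\infty$. If $B=0$, this holds for every sequence $k$, including $k=1$.}

\medskip
The kernels in these two theorems may depend on $q$. In the direction that matters for applications this dependence can be removed, and the threshold stays the same.

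\medskip
\textbf{Theorem 3.} \emph{Assume (B) and (\ref{thr}). Let $\mathcal Q$ be a set of densities that satisfy (A1) and (A2) with common bounds on the moments. Then there are Markov kernels $\cK_n$ such that}
\[
\sup_{q\in\mathcal Q}\ \sup_{\theta\in\Theta}\|\cK_nP^q_{n,k,\theta}-P_{n,\infty,\theta}\|_{TV}\to0 .
\]

\textbf{Discussion and remarks}

\textbf{1.} Suppose that some third cumulant is nonzero and that $k/n\to0$. For constant coefficients, the corresponding empirical third moment of the standardized increments has mean of order $k^{-1/2}$ and standard deviation of order $n^{-1/2}$. Hence $\|P^q_{n,k,\theta}-P_{n,\infty,\theta}\|_{TV}\to1$. So for $n^{1/(2\alpha+2)}\ll k\ll n$ the experiments are equivalent although these laws are asymptotically singular. In terms of the total number $nk$ of steps, the threshold for $k$ is $(nk)^{1/(2\alpha+3)}$ instead of $(nk)^{1/2}$.

\textbf{2.} Along one path about $D=n^{1/(\alpha+1)}$ values of the volatility can be estimated, whatever the dimension. With $D$ parameters, a relative change of the information becomes visible when it reaches the order $D^{-1/2}$. Non-Gaussian innovations cause a relative change of order $1/k$. This explains (\ref{thr}).

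\textbf{3.} For $k\to\infty$ the effective sample size in Theorem 2 (ii) is the integer part of $n\{1+c(q)/(2k)+o(1/k)\}$, see Lemma 9. Skewness increases it and excess kurtosis decreases it. If $c(q)<0$, $k\to\infty$ and $k=O(n^{1/(2\alpha+2)})$, our lower bound applies to $\delta(\cE_{n,k},\cE_{n,\infty})$. Thus the rate in Theorem 3 cannot be improved either.

\textbf{4.} The sufficient conditions hold for every subset of $\Theta$, in particular for homogeneous coefficients. The necessary conditions refer to the full set $\Theta$. Gaussian innovations, that is Euler schemes, are the case $\cI_k=\cI_\infty$, $J_k=0$. We do not treat $\alpha\le2$. Konakov, Mammen and Woerner (2014) allow growing horizons and innovations whose shape depends on the state, and we do not. On the other hand, we need neither their six derivatives nor their lower bound $kh\ge Ck^{-\varkappa}$, $\varkappa<1/5$, on the observation interval.

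\section{Hellinger expansions.}

Constants $C,c$ do not depend on $n$, $k$ or $\theta$, and $n$ is always large. We write $\|\cdot\|_p$ for $L^p$ norms. A bound stated for $\|\cdot\|_p$ holds for every finite $p\ge2$, with a constant depending on $p$. For $w\in L^2(P)$ put
\[
R(Q;P,w)^2=\int\Big(\sqrt{dQ}-\big(1+\tfrac w2\big)\sqrt{dP}\Big)^2 .
\]
Then $H(Q,P)=R(Q;P,0)$ is the Hellinger distance, and it dominates $\|Q-P\|_{TV}$. The triangle inequality gives
\begin{align}
H(Q,Q')&\le R(Q;P,w)+R(Q';P,w')+\tfrac12\|w-w'\|_2,\label{tri}\\
Q(\mathcal A)&\le2R(Q;P,w)^2+2\int_{\mathcal A}\big(1+\tfrac w2\big)^2dP\quad\text{for every event }\mathcal A.\label{event}
\end{align}
The first lemma is a version of an inequality of Jayram (2009). The second is a quantitative form of the fact that loss of information preserves differentiability in quadratic mean, compare Le Cam and Yang (1988).

\medskip
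\textbf{Lemma 1.} \emph{Let the random vectors $Z_1,\dots,Z_N$ be adapted to a filtration $(\cG_j)$, and let $Q$ be a law with successive conditional distributions $Q_j$. Put $h_j=H(\law(Z_j|\cG_{j-1}),Q_j(Z_1,\dots,Z_{j-1};\cdot))$. Then $H(\law(Z),Q)^2\le10\sum_j\Ex h_j^2$. For decreasing events $\Omega_j\in\cG_j$,}
\[
\|\law(Z)-Q\|_{TV}\le\Pb(\Omega_{N-1}^c)+\Big(10\sum_j\Ex\,h_j^2\,1_{\Omega_{j-1}}\Big)^{1/2}.
\]

\textsc{Proof of Lemma 1.} By convexity of $H^2$, it suffices to prove the first bound for the filtration generated by $Z$. Let $V_j$ be the product of the square roots of the first $j$ conditional likelihood ratios of $Q$ with respect to $\law(Z)$. Then $V^2$ is a supermartingale and $\Ex[V_j|\cG_{j-1}]=V_{j-1}(1-h_j^2/2)$. Let $T$ be the first $j$ with $V_j\ge2$, with $T=N$ if there is none, and put $a=\sum_j\Ex h_j^2$. We get $1-\Ex V_T\le a$ and hence $\Ex(V_T-1)^2\le2a$. Moreover
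\[
\Ex V_T-\Ex V_N\le\Ex[V_T;V_T\ge2]\le2\Ex(V_T-1)^2\le4a .
\]
Thus $H^2=2(1-\Ex V_N)\le10a$. For the second bound, continue $Z$ according to $Q$ from the first time at which $\Omega_j$ fails.

\medskip
\textbf{Lemma 2.} \emph{Let $\cK$ be a Markov kernel, and let $\bar w$ be the conditional expectation of $w$ given the second coordinate under $P\otimes\cK$. Then}
\[
R(\cK Q;\cK P,\bar w)\le R(Q;P,w)+3\|w\|_4^2 .
\]

\textsc{Proof of Lemma 2.} The finite measure $\tilde Q=(1+w/2)^2P$ satisfies $H(\cK Q,\cK\tilde Q)\le H(Q,\tilde Q)\le R(Q;P,w)$. Let $v$ be the conditional expectation of $w^2$. The density of $\cK\tilde Q$ with respect to $\cK P$ is $(1+\bar w/2)^2+(v-\bar w^2)/4$. If $\bar w\ge-1$, its square root differs from $1+\bar w/2$ by at most $v/4$. Otherwise $v\ge1$, and the difference is at most $2+\sqrt v\le3v$.

\medskip
\textbf{Lemma 3.} \emph{Let $S$ have a positive $C^2$ density $f$, and put $V=1+|\rho|^2+|\nabla\rho|$. For $\psi:\R^d\to\R^d$, let $\psi^*(s)$ be the $C^{1,1/2}$ norm of $\psi$ on the unit ball about $s$, assumed finite. With $w_\psi=\rho\cdot\psi-\dv\psi$ we have}
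\[
R\big(\law(S+\psi(S));\law(S),w_\psi\big)^2\le C_d\,\Ex[V(S)^2\psi^*(S)^3].
\]

\textsc{Proof of Lemma 3.} Take a partition of unity by lattice translates of one smooth function supported in a ball of diameter $1$. Let $\tilde\psi$ be $\psi$ times the sum of those translates on whose ball the $C^{1,1/2}$ norm of $\psi$ is at most $c_0$. For small $c_0$ we have $\tilde\psi^*\le\min(C\psi^*,1/4)$. On $\{\psi^*\le c_0\}$ the two functions agree, and so do their gradients. Replacing $\psi$ by $\tilde\psi$ therefore changes $R$ by at most a constant times the square root of
\[
\Pb(\psi^*(S)>c_0)+\Ex[V(S)\psi^*(S)^2;\psi^*(S)>c_0]\le C\,\Ex[V(S)\psi^*(S)^3].
\]
So we may assume $\psi^*\le1/4$. Then $s\mapsto s+\psi(s)$ has an inverse $y\mapsto y+u(y)$, where $u$ has Lipschitz constant at most $1/3$, $|u|\le\frac43|\psi|$ and $|u+\psi|\le2\psi^{*2}$. Put $g=\sqrt f$. The square root of the density of $S+\psi(S)$ at $y$ is
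\[
g(y+u)\det(\Id+\nabla\psi(y+u))^{-1/2},
\]
and the second factor equals $1-\frac12\dv\psi(y)+O(\psi^*(y)^{3/2})$. We expand the first factor, using $\nabla g=-\rho g/2$ and $|\nabla^2g|\le CVg$. The product becomes
\[
g\big(1+\tfrac12w_\psi\big)+O(gV\psi^{*3/2})+O\Big(\int_0^1(gV)(y+tu(y))\,|u(y)|^2dt\Big).
\]
In the $L^2(dy)$ norm of the last term substitute $y'=y+tu(y)$. The Jacobian is bounded below and $|u(y)|\le\frac32|u(y')|\le2\psi^*(y')$. This proves the lemma.

\medskip
We call a set of positive $C^2$ densities with mean zero and identity covariance \emph{regular} if every moment of $|S|+|\rho(S)|+|\nabla\rho(S)|$ is bounded over the set. Unless stated otherwise, densities $f,f'$ are from now on taken from a fixed regular set.

We shall use Lemma 3 also in the following form. Let $F_2$ be a diffeomorphism such that $F_2$ and $F_2^{-1}$ have bounded derivatives of orders one to three. If $F_1-F_2$ and its first two derivatives are bounded by $\beta(1+|s|)$, then
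\begin{equation}\label{maps}
H\big(\law(F_1(S)),\law(F_2(S))\big)\le C\beta .
\end{equation}
Indeed, we may assume $\beta\le1$, and then $\psi=F_2^{-1}\circ F_1-\mathrm{id}$ satisfies $\psi^*(s)\le C\beta(1+|s|)^3$.

\medskip
\textbf{Lemma 4.} \emph{Let $S_1,\dots,S_N$ be independent with density $f$. For $|A|\le1/2$ and $|v|\le1$ let $P_{A,v}$ be the law of $((\Id+A)S_j+v)_{j\le N}$, and put $w_{A,v}=\sum_j\{\tau_A(S_j)+v\cdot\rho(S_j)\}$. Then}
\begin{align*}
R(P_{A,v};P_{0,0},w_{A,v})+\|w_{A,v}\|_4^2&\le CN(|A|^2+|v|^2),\\
H(P_{A,v},P_{\tilde A,\tilde v})^2&\le CN(|A-\tilde A|^2+|v-\tilde v|^2).
\end{align*}

\textsc{Proof of Lemma 4.} Let $p_t$, $0\le t\le1$, be the densities along a segment of length $a$ in the parameter $(A,v)$. Under $p_t$, the variable $\partial_t\log p_t$ is a sum of $N$ independent centred terms with $L^4$ norms $O(a)$. The variable $\partial_t^2\log p_t$ is a sum of $N$ terms with $L^2$ norms $O(a^2)$. Hence $\|\partial_t\log p_t\|_4^2\le CNa^2$, and the norms of $\partial_t\sqrt{p_t}$ and $\partial_t^2\sqrt{p_t}$ in $L^2(\R^{dN})$ are $O(\sqrt Na)$ and $O(Na^2)$. Both claims follow from Taylor's formula.

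\section{Small time expansion of the transition law.}

Let $S=k^{-1/2}\sum_{j\le k}\eta_j$ and $Z=(\eta_j-k^{-1/2}S)_{j\le k}$. Given $Z$, the vector $S$ has a density proportional to $\prod_jq(Z_j+k^{-1/2}s)$. For this conditional density, the functions $\rho$ and $\nabla\rho$ take at $S$ the values
\[
\bar\rho=k^{-1/2}\sum_j\rho_1(\eta_j),\qquad \bar\rho\,'=k^{-1}\sum_j\nabla\rho_1(\eta_j).
\]
Since $\Ex\rho_1(\eta_1)=0$, their moments are bounded uniformly in $k$. Integration by parts gives
\[
(\nabla f_k/f_k)(S)=-\Ex[\bar\rho\,|S],\qquad(\nabla^2f_k/f_k)(S)=\Ex[\bar\rho\bar\rho^T-\bar\rho\,'\,|S].
\]
Also $q^{1/p}\in W^{1,p}$ for all $p$. So $q$ is bounded, $q\in W^{2,2}$ and $f_k\in C^2$. It follows that $\{f_k:1\le k\le\infty\}$ is regular.

A \emph{reduced model} $(n,f,\gamma)$ is given by a density $f$ and vector fields $\gamma_{abc}:\R^d\to\R^d$, $a,b,c\le d$, with
\begin{equation}\label{gamma}
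\|\gamma_{abc}\|_{C^3}\le\log^3n,\qquad\Big|\int\gamma_{abc}f\Big|\le1/n .
\end{equation}
Let $G_{abc}=G_{abc}(\Lambda,\nabla\Lambda)$ be the $c$-th coordinate of $\Lambda^{-1}(\partial_{\Lambda e_a}\Lambda)e_b$, where $e_a$ are the unit vectors and $\partial_v$ is the space derivative in direction $v$. Put
\[
F_\theta(z;s)=\Lambda(z)s+n^{-1/2}\{m(z)+\Gamma_\Lambda(z;s)\},\qquad
\Gamma_\Lambda(z;s)=\Lambda(z)\sum_{a,b,c}G_{abc}(z)\gamma_{abc}(s).
\]
For large $n$ this is a diffeomorphism in $s$. In the reduced model one observes
\begin{equation}\label{red}
X_0=x_0,\qquad X_{i+1}=X_i+n^{-1/2}F_\theta(z_i;S_{i+1}),\qquad z_i=(i/n,X_i),\quad0\le i<n,
\end{equation}
where the $S_i$ are independent with density $f$.

All our assertions can be checked along subsequences. We therefore assume that $k$ is constant, possibly infinite, or that $k\to\infty$. The next proof represents a score as a conditional expectation, as in Gobet (2001).

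\medskip
\textbf{Lemma 5.} \emph{There are fields $\gamma$, not depending on $\theta$, such that the total variation distance between the laws of the observations in $\cE_{n,k}$ and in the reduced model $(n,f_k,\gamma)$ tends to zero, uniformly in $\theta$.}

\medskip
\textsc{Proof of Lemma 5.} By Lemma 1 it suffices to show that the transition laws from a point $z=(t,x)$ are at Hellinger distance $o(n^{-1/2})$, uniformly in $z$ and $\theta$. Let first $k$ be finite, and write $\Lambda=\Lambda(z)$, $m=m(z)$. The increment of the chain over $k$ steps has the form $n^{-1/2}\Lambda(S+\psi(S))$, with a function $\psi$ that depends on $Z$. To describe it, put $\Lambda_j(u)=\Lambda(t+jh,x+n^{-1/2}u)$ and define $m_j$ likewise. For $|v|\le2$ let $u_0=0$ and
\[
u_{j+1}=u_j+k^{-1}n^{-1/2}m_j(u_j)+\Lambda_j(u_j)(k^{-1/2}\eta_{j+1}+k^{-1}v).
\]
Then
\begin{equation}\label{psi}
\Lambda\psi(S+v)=\sum_{j<k}\Big\{k^{-1}n^{-1/2}m_j(u_j)+(\Lambda_j(u_j)-\Lambda)(k^{-1/2}\eta_{j+1}+k^{-1}v)\Big\}.
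\end{equation}
The inequalities of Burkholder and Gronwall show that $u_j$ and its first two derivatives in $v$ are bounded in $L^p$. Moreover $|\Lambda_j(u)-\Lambda|\le Cn^{-1/2}(1+|u|)$, and the first two derivatives of $\Lambda_j$ and $m_j$ are $O(n^{-1/2})$. So (\ref{psi}) and its first two derivatives in $v$ are $O(n^{-1/2})$ in $L^p$. Sobolev's embedding in the variable $v$ gives $\|\psi^*(S)\|_p\le Cn^{-1/2}$.

Next, the function $\Lambda_j(u)-\Lambda-n^{-1/2}\partial_u\Lambda(z)$ and its gradient are bounded by $Cn^{-1}(1+|u|)^2$. Also $u_j-\Lambda\sum_{i\le j}(k^{-1/2}\eta_i+k^{-1}v)$ and its gradient in $v$ are $O(n^{-1/2})$ in $L^p$. We insert this in (\ref{psi}) and obtain
\[
\psi(S)=n^{-1/2}\Big\{\Lambda^{-1}m+\sum G_{abc}T_{ab}e_c\Big\}+O(n^{-1}),\qquad T_{ab}=\frac1k\sum_{i<j}\eta_{ia}\eta_{jb}.
\]
This holds in $L^p$, and it also holds after one differentiation in $S$ for fixed $Z$. Apply Lemma 3 conditionally on $Z$, and then Lemma 2 to the kernel that forgets $Z$. With $\bar w_{abc}=\Ex[\bar\rho_cT_{ab}-\partial T_{ab}/\partial S_c\,|\,S]$ we get
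\[
R\Big(\law(S+\psi(S));\law(S),\ n^{-1/2}\Big\{\rho_k\cdot\Lambda^{-1}m+\sum G_{abc}\bar w_{abc}\Big\}\Big)\le Cn^{-3/4}.
\]
Lemma 3 gives the same expansion for $\Lambda^{-1}F_\theta(z;S)$, with $w_{\gamma_{abc}}$ in place of $\bar w_{abc}$ and with error $O(n^{-3/4}\log^5n)$. By (\ref{tri}), the distance between the transition laws is at most
\begin{equation}\label{one}
Cn^{-1/2}\max_{a,b,c}\|\bar w_{abc}-w_{\gamma_{abc}}\|_2+Cn^{-3/4}\log^5n .
\end{equation}
It remains to choose $\gamma$.

Suppose that $k$ is constant. A function in $L^2(f_k)$ that is orthogonal to $w_\gamma=-\dv(f_k\gamma)/f_k$ for all $\gamma\in C_c^\infty$ has weak gradient zero. So these $w_\gamma$ are dense among the functions with mean zero. Integration by parts gives $\Ex\bar w_{abc}=0$ and $\Ex[S\bar w_{abc}]=\Ex T_{ab}\,e_c=0$. Choose $\gamma_{abc}$ such that $w_{\gamma_{abc}}\to\bar w_{abc}$, slowly enough for $\|\gamma_{abc}\|_{C^3}\le\log n$. Then $\Ex\gamma_{abc}(S)=\Ex[Sw_{\gamma_{abc}}(S)]\to0$, and we may subtract this mean.

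Suppose that $k\to\infty$. Reversing the order of $\eta_1,\dots,\eta_k$ shows that $\bar w_{abc}=\bar w_{bac}$. Hence $T_{ab}$ may be replaced by
\[
\tfrac12(T_{ab}+T_{ba})=\tfrac12(S_aS_b-\delta_{ab})-\frac1{2k}\sum_j(\eta_{ja}\eta_{jb}-\delta_{ab}).
\]
The last term and its gradient in $S$ are $O(k^{-1/2})$ in $L^p$. Let $\omega\in C_c^\infty$ be equal to $1$ on the unit ball, and take
\begin{equation}\label{univ}
\gamma_{abc}(s)=\tfrac12(s_as_b-\delta_{ab})\,\omega(s/\log n)\,e_c .
\end{equation}
Then the maximum in (\ref{one}) is $O(k^{-1/2}+1/\log n)$. Again the mean of $\gamma_{abc}$ tends to zero and may be subtracted.

For $k=\infty$, use the last bound with $q=\phi$, so that $f_k=\phi$, and let $k\to\infty$ for fixed $n$. The Euler scheme converges weakly to the diffusion, and $H$ is lower semicontinuous under weak convergence. This completes the proof.

\section{Coupling of scores and pilot estimators.}

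We use the following consequence of Theorem 1 in Bonis (2020). Let $\xi_1,\dots,\xi_N$ be i.i.d.\ centred random vectors with identity covariance and $\Ex|\xi_1|^{p+2}<\infty$, where $p\ge2$. Then they can be coupled with a standard normal vector $Z$ in such a way that
\begin{equation}\label{bonis}
\Big\|\sum_{j\le N}\xi_j-\sqrt N\,Z\Big\|_p\le C,
\end{equation}
where $C$ depends only on $p$, the dimension and a bound for $\Ex|\xi_1|^{p+2}$.

Consider two reduced models $(n,f,\gamma)$ and $(n',f',\gamma')$ with $n'\asymp n$. Primes refer to the second model. Let $\vartheta$ be defined as in (\ref{theta}) with $\cI_f$ and $\cI_{f'}$, and put $J=J_f+J_{f'}$.

\medskip
\textbf{Lemma 6.} \emph{Fix $p\ge2$. Let $\Lambda_0\in\cL$ and $|N'-Nn'/n|\le C$. There is a kernel $\cK$ with $\cK f^{\otimes N}=f'^{\otimes N'}$ that has the following two properties. Under $f^{\otimes N}\otimes\cK$, the sums $U=n^{-1/2}\sum_{j\le N}S_j$ and $U'=n'^{-1/2}\sum_{j\le N'}S'_j$ satisfy}
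\begin{equation}\label{UU}
\|U-U'\|_p\le Cn^{-1/2}.
\end{equation}
\emph{Let $E$ be symmetric with $|E|\le\lambda_*/2$, let $|\mu|\le B$, and put $A=\Lambda_0^{-1}E$, $v=n^{-1/2}\Lambda_0^{-1}\mu$ and $v'=n'^{-1/2}\Lambda_0^{-1}\mu$. Then}
\begin{equation}\label{KP}
H(\cK P_{A,v},P'_{A,v'})^2\le C\Big\{N^2\Big(|E|^2+\frac1n\Big)^2+|E|^2(1+N\vartheta^2)+\frac{1+NB^2J}{n}\Big\}.
\end{equation}

\textsc{Proof of Lemma 6.} Write $\tau_{\Lambda_0^{-1}E}=\langle E,\tau\rangle$, where $\tau$ takes values in the symmetric matrices. For polynomials $g$, integration by parts gives
\begin{equation}\label{ibp}
\Ex[\tau_A(S)g(S)]=\Ex[AS\cdot\nabla g(S)].
\end{equation}
So $\tau(S)$ is centred and uncorrelated with $S$. For $g(s)=s\cdot Es$ the right hand side is $2\tr(E\Lambda_0^{-1}E)\ge2|E|^2/\lambda^*$. By the Cauchy--Schwarz inequality, the covariance $\Sigma$ of $\tau(S)$ has a bounded inverse.

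By (\ref{bonis}) we can couple $(\sum S_j,\sum\tau(S_j))$ with $\sqrt N(Z_1,\Sigma^{1/2}Z_2)$ at $L^p$ distance $O(1)$, where $(Z_1,Z_2)$ is standard normal. We do the same in the second model with the same $(Z_1,Z_2)$, and we make the two samples conditionally independent given $(Z_1,Z_2)$. Let $\cK$ be the conditional law of the second sample given the first. Since $|\sqrt{N/n}-\sqrt{N'/n'}|\le Cn^{-1/2}$, we get (\ref{UU}). The matrix square root is Lipschitz on uniformly positive matrices, so that
\[
\Big\|\sum\tau(S_j)-\sum\tau'(S'_j)\Big\|_2\le C(1+\sqrt N\vartheta).
\]
Finally, $n^{-1/2}\sum\rho(S_j)-U$ has second moment $NJ_f/n$, and similarly in the second model. Thus $\|w_{A,v}-w'_{A,v'}\|_2^2$ is bounded by the last two terms in (\ref{KP}). The same bound holds after conditioning $w_{A,v}$ on the second sample. Now (\ref{KP}) follows from Lemmas 2 and 4 and from (\ref{tri}).

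\medskip
The kernel can be chosen measurably in $\Lambda_0$, because optimal couplings admit measurable selections [Villani (2009), Corollary 5.22].

We now fix the scales of the construction. Put
\[
M=\lfloor n^{\alpha/(\alpha+1)}\rfloor,\qquad D=n/M,\qquad\ell=\lfloor\sqrt M\rfloor .
\]
Since $\alpha>2$, there is an $\eps>0$ with
\begin{equation}\label{eps}
n/\ell^3=O(n^{-100\eps}),\qquad\ell^2/n=O(n^{-100\eps}).
\end{equation}
For $\ell\le i\le n$ let $M_i=\min(M,\lfloor in^{-\eps}\rfloor)$.

\medskip
\textbf{Lemma 7.} \emph{In the reduced model (\ref{red}) there are, for $\ell\le i\le n$, a matrix $\Lambda_0\in\cL$ and a bounded $d$-tuple $\Lambda_1$ of symmetric matrices, computed from $X_0,\dots,X_i$ without use of $f$ or $\theta$, such that}
\[
\|\Lambda_0-\Lambda(z_i)\|_p\le CM_i^{-1/2},\qquad\|\Lambda_1-\nabla\Lambda(z_i)\|_p\le C\min(1,\sqrt n/M_i).
\]

\textsc{Proof of Lemma 7.} For $1\le g\le n^\eps$, window $g$ consists of the indices $j$ with $i-gM_i\le j<i-(g-1)M_i$. Let $z^g$ be its first point $z_j$. Let $\pi_j$ be the vector of all monomials of weight less than $\alpha$ in $z_j-z^g$, where time is measured in units of $M_i/n$ and space in units of $(M_i/n)^{1/2}$. Call the window good if $M_i^{-1}\sum_j\pi_j\pi_j^T\ge c_0\Id$.

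We claim that for some $c_0>0$ and large $n$ each window is good with conditional probability at least $1/2$, given the past up to $z^g$. We have $M_i\to\infty$, and the rescaled path differs from the rescaled random walk with steps $\Lambda(z^g)S_j$ by $O((M/n)^{1/2}\log^3n)$ in $L^p$. By Donsker's theorem and compactness of $\cL$, it is enough to show that almost surely no nonzero polynomial of weight less than $\alpha$ vanishes on the graph of a Brownian motion over $[0,1]$. Consider the space of such polynomials that vanish on the graph up to time $t$. A nonzero element $P$ has $P(s,\cdot)\not\equiv0$ for all but finitely many $s$. For any other $s>t$ we have $P(s,W_s)\ne0$ almost surely, given the past up to $t$. So the dimension of this space drops in each time interval until it is zero. This proves the claim.

In the most recent good window we fit a polynomial $\hat P$ of weight less than $\alpha$ to the matrices $y_j=n(X_{j+1}-X_j)(X_{j+1}-X_j)^T$ by least squares. Let $P^g$ be the Taylor polynomial of $\Lambda^2$ about $z^g$. If window $g$ is used, the rescaled coefficients of $\hat P-P^g$ are bounded by $CV_g$, where $V_g=|M_i^{-1}\sum_j\pi_j\otimes(y_j-P^g(z_j))|$. Now $y_j-\Lambda^2(z_j)$ is a martingale difference up to $O(n^{-1/2}\log^3n)$ in $L^p$. Hence
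\[
\|V_g\|_p\le C\{M_i^{-1/2}+n^{-1/2}\log^3n+(M_i/n)^{\alpha/2}\}\le CM_i^{-1/2}.
\]
The rescaled distance from $z^g$ to $z_i$ is $O(g)$ in $L^p$. On the event that window $g$ is used, $\hat P-\Lambda^2$ and its space gradient at $z_i$ therefore have $L^p$ norms at most $Cg^\alpha M_i^{-1/2}$ and $Cg^\alpha\sqrt n/M_i$. This event has probability at most $2^{1-g}$. By the Cauchy--Schwarz inequality we can sum over $g$.

Let $\Lambda_0^2$ be the projection of $\hat P(z_i)$ onto the convex set $\{\Lambda^2:\Lambda\in\cL\}$. Let $\Lambda_1$ solve $\Lambda_0\Lambda_1+\Lambda_1\Lambda_0=\nabla\hat P(z_i)$, and truncate its entries at $\pm K$. These operations preserve the error bounds, since $M_i^{-1/2}\le\sqrt n/M_i$. If no window is good, put $\Lambda_0=\lambda_*\Id$ and $\Lambda_1=0$. This has probability at most $2^{1-n^\eps}$, and the lemma follows.

\section{Proof of the main result.}

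For the sufficiency part of Theorem 1 we show that any two reduced models with $n'\asymp n$ satisfy
\begin{equation}\label{main}
\delta\big((n,f,\gamma),(n',f',\gamma')\big)\le C(\sqrt D\,\vartheta+B\sqrt J)+o(1).
\end{equation}
Exchanging the models changes $\sqrt D\vartheta$ only by a bounded factor, and $D\sim n^{1/(\alpha+1)}$. So (\ref{main}) and Lemma 5 give the claim.

\medskip
\textit{Construction of the kernel.} Let $X$ be a path of the first model. We construct a path $X'$ with $X'_0=x_0$. The first $L=\lfloor\ell n^{3\eps}\rfloor$ observations are used for estimation only. Choose $L=i_0<i_1<\dots<i_{l_*}=n$ with gaps in $[\ell,2\ell]$, and put $i'_l=\lfloor n'(i_l-L)/(n-L)\rfloor$. The block lengths $N=i_{l+1}-i_l$ and $N'=i'_{l+1}-i'_l$ satisfy the condition of Lemma 6, and $|i_l/n-i'_l/n'|\le CL/n$.

Suppose that $X'$ has been constructed up to $i'_l$. Let $\cG_l$ be generated by $X$ up to $i_l$ and $X'$ up to $i'_l$. Put $i=i_l$, $i'=i'_l$, and let
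\[
y_l=X'_{i'}-X_i
\]
be the current displacement. Take $\Lambda_0,\Lambda_1$ from Lemma 7 and put $\hat\Lambda(x)=\Lambda_0+\Lambda_1\cdot\varphi(x-X_i)$. Here $\varphi\in C_c^\infty(\R^d;\R^d)$ is the identity near $0$, and it is so small that $\hat\Lambda\ge\frac12\lambda_*\Id$. Let $\hat F$ and $\hat F'$ be the maps of the two models for the parameter $(0,\hat\Lambda)$. Block $l$ is produced in three steps.
\begin{enumerate}
\item Compute the residuals $\zeta_1,\dots,\zeta_N$ from $X_{i+j}=X_{i+j-1}+n^{-1/2}\hat F(X_{i+j-1};\zeta_j)$.
\item Draw $\zeta'$ from $\cK(\zeta,\cdot)$, where $\cK$ is the kernel of Lemma 6 for $\Lambda_0$ and $p=10/\eps$.
\item Put
\[
X'_{i'+j}=X'_{i'+j-1}+n'^{-1/2}\hat F'(X'_{i'+j-1};\zeta'_j+b),\qquad b=-\frac{\sqrt{n'}}{\ell N'}\,\Lambda_0^{-1}y_l .
\]
\end{enumerate}
This defines a Markov kernel that does not depend on $\theta$. The shift $b$ is the feedback.

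\medskip
\textit{Orders of magnitude.} We put
\[
r=n^{3\eps}\sqrt{\ell/n},\qquad u_l=\ell/M_{i_l},\qquad a_l=\min(1,\sqrt n/M_{i_l}),\qquad\beta_l^2=\ell(n^\eps a_l^2r^2+r^4).
\]
There are at most $n/\ell$ blocks, and
\begin{equation}\label{ul}
c/\ell\le u_l\le C\{1/\ell+n^\eps/(l+n^{3\eps})\}.
\end{equation}
Since $a_l=\min(1,\sqrt n\,u_l/\ell)$, this gives $\sum_la_l^2\le C(n^2/\ell^5+n^\eps\sqrt n/\ell)$. With (\ref{eps}) we obtain
\begin{equation}\label{sums}
\begin{gathered}
\sum_lu_l\le CD,\qquad\sum_lu_l^2\le Cn^{-\eps},\qquad\beta_l^2\le Cu_l,\\
\sum_l\beta_l^2\le Cn^{12\eps}\Big(\frac n{\ell^3}+\frac\ell{\sqrt n}\Big)\to0 .
\end{gathered}
\end{equation}
For the third bound we used $a_l^2\le\sqrt n\,u_l/\ell$.

In block $l$ write $E=\Lambda(z_i)-\Lambda_0$, $E_1=\nabla\Lambda(z_i)-\Lambda_1$ and $\mu=m(z_i)$. Define $A,v,v'$ as in Lemma 6. We call the block \emph{admissible} if
\begin{equation}\label{adm}
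|E|\le n^{\eps/2}M_i^{-1/2},\qquad|E_1|\le n^{\eps/2}a_l,\qquad|y_l|\le r .
\end{equation}
This event belongs to $\cG_l$. On it we have $\ell|E|^2\le n^\eps u_l\le Cn^{-\eps}$ and $|E|\le n^{\eps/2}a_l$. In the next three steps we condition on $\cG_l$ and assume (\ref{adm}).

\medskip
\textit{Freezing of the coefficients.} Let $Q$ be the law of $\zeta$. Let $Q'$ be the law of the residuals, computed with $\hat F'$, of $N'$ steps of the second model with parameter $\theta$ that start from $X'_{i'}$ at time $i'/n'$. We claim that
\begin{equation}\label{freeze}
H(Q,P_{A,v})+H(Q',P'_{A,v'})\le C\beta_l .
\end{equation}
For a step from $z=(t,x)$ in the first model, we have to compare the laws of $F_\theta(z;S)$ and $\hat F(x;(\Id+A)S+v)$. Put $\varrho=|z-z_i|_*+n^{-1/2}\log^3n$. The linear parts of the two maps differ by
\[
\{\Lambda(z)-\hat\Lambda(x)-E\}-(\hat\Lambda(x)-\Lambda_0)A=O\big((|E|+|E_1|)\varrho+\varrho^2\big).
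\]
The drift parts differ by $O(n^{-1/2}\varrho)$. The pairs $(\Lambda,\nabla\Lambda)(z)$ and $(\hat\Lambda,\nabla\hat\Lambda)(x)$ differ by $O(|E|+|E_1|+\varrho)$. By (\ref{gamma}), the difference of the terms with $\Gamma$ is therefore bounded, together with two derivatives in $s$, by $Cn^{-1/2}\log^3n\,(|E|+|E_1|+\varrho)(1+|s|)$. So (\ref{maps}) bounds the Hellinger distance for this step by $C(n^{\eps/2}a_l\varrho+\varrho^2)$.

The same computation applies to the second model. In both models $\|\varrho\|_p\le Cr$ throughout the block, because $|y_l|\le r$ and $L/n\le r^2$. Lemma 1 now gives (\ref{freeze}). With Lemma 4 and (\ref{sums}) we conclude that
\begin{equation}\label{Rl}
R_l:=R(Q;P_{0,0},w_{A,v})\le C(\beta_l+\ell|E|^2+\ell/n),\qquad H(Q,P_{0,0})^2\le Cn^\eps u_l .
\end{equation}

\textit{The error in one block.} Let $h_l$ be the Hellinger distance between the law of the block produced by the kernel and its law in the second model, given the same starting point. The block is a one-to-one function of $(\zeta'_j+b)_j$. Hence $h_l$ is the distance between $\cK Q$, shifted by $b$, and $Q'$. By Lemma 4, shifting $P'_{A,v'}$ by $b$ costs at most $C\ell|b|^2\le Cn^{6\eps}/\ell^2$ in squared distance. Together with (\ref{KP}) and (\ref{freeze}) this yields
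\begin{equation}\label{hl}
h_l^2\le C\Big\{\beta_l^2+\frac{n^{6\eps}}{\ell^2}+\ell^2\Big(|E|^2+\frac1n\Big)^2+|E|^2(1+\ell\vartheta^2)+\frac{1+\ell B^2J}n\Big\}.
\end{equation}

\textit{The displacement after one block.} Write $y_{l+1}=(1-1/\ell)y_l+\xi_l$. By the choice of $b$,
\begin{align*}
\xi_l={}&\Lambda_0\Big(n'^{-1/2}\sum_j\zeta'_j-n^{-1/2}\sum_j\zeta_j\Big)\\
&+\sum_j\Big\{n'^{-1/2}(\hat\Lambda(X'_{i'+j-1})-\Lambda_0)(\zeta'_j+b)+n'^{-1}\Gamma'_{\hat\Lambda}(X'_{i'+j-1};\zeta'_j+b)\Big\}\\
&-\sum_j\Big\{n^{-1/2}(\hat\Lambda(X_{i+j-1})-\Lambda_0)\zeta_j+n^{-1}\Gamma_{\hat\Lambda}(X_{i+j-1};\zeta_j)\Big\}.
\end{align*}
This is a function of $(\zeta,\zeta')$. We first study it under the reference law $P_{0,0}\otimes\cK$, for which each of $\zeta$ and $\zeta'$ is an i.i.d.\ sample. The first line is centred, and it is $O(n^{-1/2})$ in $L^p$ by (\ref{UU}). In the other two lines $\hat\Lambda-\Lambda_0$ is $O(r)$ in $L^p$. With respect to the filtration of its own sample, each of these lines has a martingale part of order
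\[
r\sqrt{\ell/n}+\sqrt\ell\,n^{-1}\log^3n=O(n^{-1/2}).
\]
By (\ref{gamma}), its predictable part is of order
\[
r^2/\ell+\ell n^{-1}(|b|\log^3n+1/n)=O(n^{6\eps-1}).
\]
So, under the reference law, $\xi_l$ has mean $O(n^{6\eps-1})$, and the event $\mathcal A_l=\{|\xi_l|>n^{\eps-1/2}\}$ has probability $O(n^{-10})$.

The true law of $(\zeta,\zeta')$ is $Q\otimes\cK$. Attaching the same kernel to $Q$ and $P_{0,0}$ changes neither $R$ nor $H$. Put $\bar\xi_l=\xi_l1_{\mathcal A_l^c}$. From (\ref{event}), (\ref{ul}) and (\ref{Rl}) we get
\begin{align}
\Pb(\mathcal A_l|\cG_l)&\le2R_l^2+Cn^{-5},\label{PA}\\
|\Ex[\bar\xi_l|\cG_l]|&\le Cn^{6\eps-1}+2n^{\eps-1/2}H(Q,P_{0,0})\le Cn^{3\eps/2}\sqrt{u_l/n}.\label{bias}
\end{align}

\textit{All blocks are admissible.} Let $\Omega_l\in\cG_l$ be the event that blocks $0,\dots,l$ are admissible and that none of $\mathcal A_0,\dots,\mathcal A_{l-1}$ occurs. We show that $\Pb(\Omega_{l_*-1})\to1$, uniformly in $\theta$.

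By Lemma 7 and Markov's inequality, the first two conditions in (\ref{adm}) hold for all blocks with probability tending to one. Lemma 7 also gives $\Ex R_l^21_{\Omega_l}\le C(\beta_l^2+u_l^2)$. Thus $\sum_l\Pb(\mathcal A_l\cap\Omega_l)\to0$ by (\ref{sums}) and (\ref{PA}). On $\Omega_l\cap\mathcal A_l^c$ we have
\[
y_{l+1}=(1-1/\ell)^{l+1}y_0+\sum_{j\le l}(1-1/\ell)^{l-j}\,\bar\xi_j1_{\Omega_j}.
\]
Here $\|y_0\|_2\le C\sqrt{L/n}=o(n^{2\eps}\sqrt{\ell/n})$. By (\ref{ul}) and (\ref{bias}), the conditional means contribute at most
\[
Cn^{2\eps-1/2}\sum_{j\le l}(1-1/\ell)^{l-j}\{\ell^{-1/2}+(j+1)^{-1/2}\}\le Cn^{2\eps}\sqrt{\ell/n}.
\]
The centred terms are bounded by $2n^{\eps-1/2}$, and the squares of their weights sum to at most $\ell$. By Azuma's inequality their sum exceeds $n^{2\eps}\sqrt{\ell/n}$ with probability at most $C\exp(-cn^{2\eps})$. So, outside one event of probability $o(1)$, $\Omega_l$ implies $|y_{l+1}|\le Cn^{2\eps}\sqrt{\ell/n}<r$ for every $l$. The claim follows by induction.

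\medskip
\textit{Summation over the blocks.} By Lemma 7 we have $\Ex|E|^2\le Cu_l/\ell$ and $\Ex|E|^4\le Cu_l^2/\ell^2$. From (\ref{eps}), (\ref{sums}) and (\ref{hl}) we get
\[
\sum_l\Ex\,h_l^21_{\Omega_l}\le C\Big(D\vartheta^2+B^2J+\frac D\ell+n^{6\eps}\frac n{\ell^3}\Big)+o(1)=C(D\vartheta^2+B^2J)+o(1).
\]
Lemma 1 gives (\ref{main}). This proves that the conditions of Theorem 1 are sufficient.

\medskip
For their necessity we need the error probability in a simple testing problem. We write $\Phi$ for the standard normal distribution function.

\medskip
\textbf{Lemma 8.} \emph{Let $A$, $v$ and $g_1,\dots,g_T\in\R$ be bounded, with $|g_{j+1}-g_j|\le C/T$. Suppose that}
\[
\sigma^2=\Ex\{\tau_A(S)+v\cdot\rho(S)\}^2\ \frac1T\sum_jg_j^2
\]
\emph{is bounded away from zero. Let $P_\pm$ be the law of $(S_j\pm T^{-1/2}g_j(AS_j+v))_{j\le T}$. Then the smallest mean error probability for testing $P_+$ against $P_-$ is $\Phi(-\sigma)+O(T^{-1/4})$.}

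\medskip
\textsc{Proof of Lemma 8.} Cut the sample into blocks of length $N\asymp\sqrt T$. Replacing $g_j$ by its first value in each block costs $O(1/T)$ in squared Hellinger distance, by Lemma 4. By (\ref{bonis}), the score of block $l$ can be coupled with $\sigma_lZ$ at $L^2$ distance $O(T^{-1/2})$, where $\sigma_l^2=O(N/T)$ is its variance. Now $\sigma_lZ$ is the score of the pair of normal laws with means $\pm\sigma_l$ and variance $1$. Apply Lemmas 2 and 4 and (\ref{tri}) to the two conditional distributions of this coupling. They transform the block experiment and the normal pair into each other, with Hellinger error $O(N/T+T^{-1/2})=O(T^{-1/2})$. Over $O(\sqrt T)$ independent blocks the error is $O(T^{-1/4})$. In the normal experiment the smallest error probability is $\Phi(-(\sum\sigma_l^2)^{1/2})$, and $\sum\sigma_l^2=\sigma^2+O(T^{-1/2})$.

\medskip
\textit{Necessity of the first condition.} By Lemma 5 we may work in the reduced models. Suppose that $\vartheta_n\ge cD^{-1/2}$ along a subsequence. Choose $\Lambda_0$ and $E$ at which (\ref{theta}) is attained. Move $\Lambda_0$ by $O(M^{-1/2})$ so that its spectrum has distance at least $M^{-1/2}$ from $\lambda_*$ and $\lambda^*$. Since $M^{-1/2}=o(D^{-1/2})$, the matrix $A=\Lambda_0^{-1}E$ still satisfies
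\[
|\cI_k(A)-(n'/n)\cI_\infty(A)|\ge\tfrac c2D^{-1/2}.
\]
Let $D_0=\lfloor D\rfloor$, and take $g\in C_c^\infty(0,1)$ with $\int g^2=1$. For signs $\iota_0,\dots,\iota_{D_0-1}$ consider $m=0$ and
\[
\Lambda_\iota(t,x)=\Lambda_0+a\sqrt{D_0/n}\,\sum_j\iota_j\,g(D_0t-j)\,E .
\]
We have $\sqrt{D_0/n}\asymp M^{-1/2}\asymp D_0^{-\alpha/2}$. So these parameters belong to $\Theta$ if $a>0$ is a small constant. For them $\Gamma=0$, and the increments are independent.

Let the signs be independent and uniform. Given the data they are still independent. Hence the rule that takes the more likely value of each sign has a stochastically smallest number of errors. Its errors are independent. By Lemma 8 with $T\asymp M$, their probabilities in the two experiments are
\[
\Phi\big(-a\sqrt{\cI_k(A)}\big)+O(M^{-1/4})\qquad\text{and}\qquad\Phi\big(-a\sqrt{(n'/n)\cI_\infty(A)}\big)+O(M^{-1/4}).
\]
The leading terms stay away from $0$ and $1$, and $M^{-1/4}=o(D^{-1/2})$ because $\alpha>2$. So the expected numbers of errors differ by at least $c\sqrt{D_0}$, while both variances are of order $D_0$.

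Let the loss be $1$ if the number of errors exceeds the smaller of the two expectations, and $0$ otherwise. By the central limit theorem, the Bayes risk tends to $1/2$ in the experiment with the larger information. In the other experiment its lower limit exceeds $1/2$. The deficiency of the latter with respect to the former is at least the difference of the Bayes risks. So it does not tend to zero.

\medskip
\textit{Necessity of the second condition.} Suppose that $B>0$ and $J_k\ge c$ along a subsequence. Take $\Lambda\equiv\lambda_*\Id$ and $m\equiv\pm\lambda_*v$, where $|v|=B/\lambda_*$. Since $\Ex[\rho_k(S)S^T]=\Id$, a suitable direction of $v$ gives
\[
\Ex(v\cdot\rho_k(S))^2=|v|^2+\Ex\{v\cdot(\rho_k(S)-S)\}^2\ge|v|^2(1+J_k/d).
\]
For the diffusion the corresponding value is $|v|^2$. By Lemma 8 with $T=n$ and $T=n'$, the smallest error probabilities for the sign of the drift stay apart. Theorem 1 is proved.

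\section{Proofs of Theorems 2 and 3.}

Put $g_A(s)=s\cdot As-\tr A$ and $\tilde\rho(s)=\rho(s)-s$, so that $\tau_A=g_A+\tilde\rho\cdot As$. By (\ref{ibp}) we have $\Ex\tau_A(S)g_A(S)=\cI_\infty(A)$. Expanding $\Ex(\tau_A-g_A)^2$ therefore gives
\begin{equation}\label{info}
\cI_f(A)-\cI_\infty(A)=\Ex(\tilde\rho(S)\cdot AS)^2-\sum_{a,b,c,e}A_{ab}A_{ce}\,\chi_{abce}(f),
\end{equation}
where $\chi_{abce}(f)$ are the fourth cumulants of $f$.

\medskip
\textbf{Lemma 9.} \emph{As $k\to\infty$ we have $J_k=O(1/k)$, $\cI_k(A)-\cI_\infty(A)=O(|A|^2/k)$ and $k\{\cI_k(\Id)-\cI_\infty(\Id)\}\to c(q)$.}

\medskip
\textsc{Proof of Lemma 9.} For a bounded density with all moments, Theorem 19.2 in Bhattacharya and Rao (1976) gives, for every integer $p\ge3$,
\begin{equation}\label{edge}
\sup_s(1+|s|^p)\Big|f_k(s)-\phi(s)\Big(1+\sum_{j=1}^{p-2}k^{-j/2}P_j(s)\Big)\Big|=o(k^{-(p-2)/2}).
\end{equation}
Here $P_j$ is a linear combination of Hermite polynomials of degrees $3$ to $3j$. The same bound, without the weight, holds for the gradient. Indeed, differentiation only inserts a linear factor in the Fourier inversion formula, and the characteristic function of $q$ is $O(1/|t|)$ by (A2).

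Take $p=14$. On the ball $|s|^2\le8\log k$ we have $\phi\ge ck^{-4}$, and therefore
\[
\tilde\rho_k=-\nabla\log(f_k/\phi)=-k^{-1/2}\nabla P_1+O(k^{-1}\log^Ck).
\]
The complement of the ball has probability $O(k^{-3})$. By regularity and the Cauchy--Schwarz inequality, it contributes $O(k^{-3/2})$ to $\Ex(1+|S|^2)|\tilde\rho_k(S)|^2$. Since $\chi_{abce}(f_k)=\chi_{abce}/k$, the first two claims follow from (\ref{info}). Moreover
\[
k\{\cI_k(\Id)-\cI_\infty(\Id)\}\to\int(s\cdot\nabla P_1)^2\phi-\sum_{a,b}\chi_{aabb}.
\]
With $v_a=\sum_b\chi_{abb}$ we have $P_1=\frac16\sum\chi_{abc}s_as_bs_c-\frac12v\cdot s$. Thus $s\cdot\nabla P_1=3P_1+v\cdot s$. These two terms are orthogonal in $L^2(\phi)$, and $\int P_1^2\phi=\frac16\sum\chi_{abc}^2$. The limit is $c(q)$.

\medskip
\textsc{Proof of Theorem 2.} For $n'=n$, Lemma 9 gives $\vartheta_n+J_k=O(1/k)$. So (\ref{thr}) is sufficient by Theorem 1. If $c(q)\ne0$, then $q\ne\phi$, and hence $J_k>0$ for every finite $k$. For $B>0$, equivalence therefore forces $k\to\infty$. Taking $E$ proportional to $\Lambda_0$ in (\ref{theta}), we then get $\vartheta_n\ge c/k$, and (\ref{thr}) follows. In part (ii) we have $\vartheta_n=O(1/n)$, and Theorem 1 applies again.

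\medskip
\textsc{Proof of Theorem 3.} We replace $q$ by a finite dimensional nuisance parameter and remove its score in the coupling. The bounds in Section 4 are uniform over $\mathcal Q$. So is (\ref{edge}), with $O$ in place of $o$, because the moments and the suprema of the densities are uniformly bounded.

\textit{Reduction to finitely many parameters.} By (\ref{thr}) and (\ref{edge}) with $p$ large, $f_k$ is within $O(n^{-2})$ in $L^1$ of $\phi(1+\kappa\cdot\mathbf H)$. Here $\mathbf H$ is the vector of orthonormal Hermite polynomials of degrees $3$ to $3p$. The vector $\kappa$ lies in a known box: its coordinates are bounded by $Ck^{-1/2}$ in degree three and by $C/k$ in higher degrees.

The scalar products in $L^2(\phi)$ of the Hermite polynomials of degrees $0$ to $3p$ change by $O(n^{-3})$ if one factor is multiplied by $\omega(s/\log n)$. Hence there is a vector $\tilde{\mathbf H}$ of linear combinations of these truncated polynomials that has the same scalar products as $\mathbf H$ with all polynomials of degree at most $3p$, and that is within $O(n^{-2})$ of $\mathbf H$ in $L^2(\phi)$. On the box we have $|\kappa\cdot\tilde{\mathbf H}|\le1/2$. So the functions
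\[
f^\kappa=\phi\,(1+\kappa\cdot\tilde{\mathbf H})
\]
form a regular set of densities, and $\int\mathbf Hf^\kappa=\kappa$. For them $\|\tilde\rho(S)\|_4\le Ck^{-1/2}$. By (\ref{info}), both $J_{f^\kappa}$ and $\cI_{f^\kappa}-\cI_\infty$ are $O(1/k)$.

The fields (\ref{univ}) do not depend on $q$, and without any centring they satisfy (\ref{gamma}) for every $f^\kappa$. By (\ref{one}) we may therefore assume that the data follow the reduced model $(n,f^\kappa,\gamma)$, with $\kappa$ unknown. The target is the reduced model of the diffusion, with $n'=n$ and $f'=\phi$.

\textit{Estimation of $\kappa$.} Let $\Lambda_0(j)$ be the estimator of Lemma 7 at time $j$. At $i=i_l$, let $\hat\kappa$ be the projection onto the box of
\[
M_i^{-1}\sum_{i-M_i\le j<i}\mathbf H\big(\sqrt n\,\Lambda_0(j)^{-1}(X_{j+1}-X_j)\big).
\]
Each term differs from $\mathbf H(S_{j+1})$ by $O(M_i^{-1/2})$ in all $L^p$ norms. Hence $\hat\kappa-\kappa$ is $O(M_i^{-1/2})$ in these norms. Thus $\tilde E=|E|+|\hat\kappa-\kappa|$ obeys the same moment bounds as $|E|$.

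\textit{The coupling.} In block $l$ we use the reference density $f=f^{\hat\kappa}$. Let $\tilde P$ be the law $P_{A,v}$ formed with the true density $f^\kappa$. Put $\mathbf V=\tilde{\mathbf H}/(1+\hat\kappa\cdot\tilde{\mathbf H})$. The proof of Lemma 4, applied to the segment from $(0,0,\hat\kappa)$ to $(A,v,\kappa)$, gives
\[
R(\tilde P;f^{\otimes N},\tilde w)+\|\tilde w\|_4^2\le CN(\tilde E^2+1/n),\qquad\tilde w=w_{A,v}+(\kappa-\hat\kappa)\cdot\sum_j\mathbf V(S_j).
\]
Under $f$, the vector $\mathbf V$ has covariance $\Id+o(1)$ and is orthogonal to all polynomials of degree at most two. Since $\tau_A=g_A+\tilde\rho\cdot As$, its covariance with $\tau$ is $O(k^{-1/2})$. Let $\tau^\perp$ be the residual of the linear regression of $\tau$ on $\mathbf V$. Then $S$, $\tau^\perp(S)$ and $\mathbf V(S)$ are uncorrelated. The covariance of $\tau^\perp$ differs from that of $\tau$, and hence from its Gaussian value, by $O(1/k)$.

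Apply (\ref{bonis}) to the sums of $(S,\tau^\perp,\mathbf V)$, with normal vectors $(Z_1,Z_2,Z_3)$. Generate the second sample from $(Z_1,Z_2)$ alone, as in Lemma 6. It is independent of $Z_3$. So the conditional expectation of $\sum_j\mathbf V(S_j)$ given the second sample is $O(1)$ in $L^2$. When $\tilde w$ is written in terms of $\tau^\perp$, this sum has a coefficient of order $\tilde E$. The proof of Lemma 6 now gives (\ref{UU}). It also gives (\ref{KP}), with $\tilde P$ in place of $P_{A,v}$, with $\tilde E$ in place of $|E|$, and with $\vartheta+J=O(1/k)$. The kernel depends only on $\Lambda_0$ and $\hat\kappa$.

\textit{Conclusion.} We run the construction of Section 6 with these kernels, and we put $\tilde E$ for $|E|$ in (\ref{adm}). The proof of (\ref{freeze}) gives $H(Q,\tilde P)\le C\beta_l$. Hence (\ref{Rl}) and (\ref{hl}) hold with $\tilde w$ and $\tilde E$. The remaining steps use only these bounds, (\ref{UU}), and the fact that the reference density is regular and satisfies (\ref{gamma}). The total variation error is therefore at most $C(\sqrt D/k+k^{-1/2})+o(1)$, uniformly in $q$ and $\theta$. By (\ref{thr}) it tends to zero.

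\section*{References.}

\begin{description}
\item[Axelrod, B., Garg, S., Han, Y., Sharan, V. and Valiant, G.] (2024). On the statistical complexity of sample amplification. \textit{Ann. Statist.} \textbf{52}. arXiv:2201.04315.
\item[Bhattacharya, R. and Rao, R.] (1976). \textit{Normal approximation and asymptotic expansions.} Wiley, New York.
\item[Bonis, T.] (2020). Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \textit{Probab. Theory Rel. Fields} \textbf{178}, 827--860.
\item[Brown, L. D., Wang, Y. and Zhao, L. H.] (2003). On the statistical equivalence at suitable frequencies of GARCH and stochastic volatility models with the corresponding diffusion model. \textit{Statist. Sinica} \textbf{13}, 993--1013.
\item[Genon-Catalot, V. and Lar\'edo, C.] (2014). Asymptotic equivalence of nonparametric diffusion and Euler scheme experiments. \textit{Ann. Statist.} \textbf{42}, 1145--1165.
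\item[Gobet, E.] (2001). Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. \textit{Bernoulli} \textbf{7}, 899--912.
\item[Grama, I. and Neumann, M. H.] (2006). Asymptotic equivalence of nonparametric autoregression and nonparametric regression. \textit{Ann. Statist.} \textbf{34}, 1701--1732.
\item[Grama, I. and Nussbaum, M.] (2002). Asymptotic equivalence for nonparametric regression. \textit{Math. Methods Statist.} \textbf{11}, 1--36.
\item[Jayram, T. S.] (2009). Hellinger strikes back: a note on the multi-party information complexity of AND. \textit{Lecture Notes in Comput. Sci.} \textbf{5687}, 562--573.
\item[Konakov, V., Kucher, D. and Mammen, E.] (2026). Strong invariance principles for diffusions, Markov chains and their perturbations. arXiv:2606.11142.
\item[Konakov, V. and Mammen, E.] (2000). Local limit theorems for transition densities of Markov chains converging to diffusions. \textit{Probab. Theory Rel. Fields} \textbf{117}, 551--587.
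\item[Konakov, V. and Mammen, E.] (2006). Accuracy of diffusion approximations for high frequency Markov data. arXiv preprint, February 2006.
\item[Konakov, V. and Mammen, E.] (2009). Small time Edgeworth-type expansions for weakly convergent nonhomogeneous Markov chains. \textit{Probab. Theory Rel. Fields} \textbf{143}, 137--176.
\item[Konakov, V., Mammen, E. and Woerner, J.] (2014). Statistical convergence of Markov experiments to diffusion limits. \textit{Bernoulli} \textbf{20}, 623--644.
\item[Le Cam, L. and Yang, G. L.] (1988). On the preservation of local asymptotic normality under information loss. \textit{Ann. Statist.} \textbf{16}, 483--520.
\item[Mammen, E.] (1986). The statistical information contained in additional observations. \textit{Ann. Statist.} \textbf{14}, 665--678.
\item[Milstein, G. and Nussbaum, M.] (1998). Diffusion approximation for nonparametric autoregression. \textit{Probab. Theory Rel. Fields} \textbf{112}, 535--543.
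\item[Nussbaum, M.] (1996). Asymptotic equivalence of density estimation and Gaussian white noise. \textit{Ann. Statist.} \textbf{24}, 2399--2430.
\item[Villani, C.] (2009). \textit{Optimal transport: old and new.} Springer, Berlin.
\item[Wang, Y.] (2002). Asymptotic nonequivalence of GARCH models and diffusions. \textit{Ann. Statist.} \textbf{30}, 754--783.
\end{description}

\end{document}
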